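\documentclass[reqno]{amsart}
\usepackage{enumitem}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\title[Diffusive limit with arbitrary data]{The diffusive limit of the radiative heat transfer system: arbitrary data and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

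\begin{abstract}
We justify the Rosseland approximation of the grey radiative heat transfer system for initial and boundary data that are not well prepared. The domain is a torus or any smooth bounded domain, convex or not, and the temperature satisfies a Dirichlet or Robin condition. We prove that the nonlinear Milne problem has a unique bounded solution for all data, which was open. We then prove the diffusive limit for nonnegative integrable data, with the boundary value selected by the Milne problem. For smooth data we obtain a pointwise error estimate of order $\eps$, valid through the initial and boundary layers, and the optimal rates in $L^p$. No smallness, compatibility or spectral assumption is made. The proofs rest on Kato's inequality and on barriers.
\end{abstract}
\keywords{Radiative transfer system, Diffusive limit, Milne problem, Boundary layer, Comparison principle}

\maketitle
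\tableofcontents

\section{Introduction}

In a hot semitransparent body, such as a piece of cooling glass, heat is carried both by conduction and by radiation. For a grey medium, the temperature $T_\eps(t,x)$ and the radiative intensity $\psi_\eps(t,x,\beta)$, $\beta\in\Sp$, solve in dimensionless variables
\begin{align}
\partial_tT_\eps&=\Delta T_\eps+\eps^{-2}\av{\psi_\eps-T_\eps^4},\label{eq:T}\\
\partial_t\psi_\eps+\eps^{-1}\beta\cdot\nabla\psi_\eps&=-\eps^{-2}(\psi_\eps-T_\eps^4).\label{eq:psi}
\end{align}
Here $\av{f}=\int_{\Sp}f\,d\beta$, and $\eps$ is the photon mean free path. We work in $Q=(0,t_*)\times\Omega$ for an arbitrary finite $t_*$, with initial data $(T_0,\psi_0)$. Let $n$ be the outward normal, $S=(0,t_*)\times\partial\Omega$, and $\Sigma_\pm=\{(x,\beta)\in\partial\Omega\times\Sp:\pm\beta\cdot n>0\}$. Radiation is partly transmitted and partly reflected at the boundary:
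\begin{equation}\label{eq:bpsi}
\psi_\eps=\alpha\psi_b+(1-\alpha)L\psi_\eps\ \text{ on }\Sigma_-,\qquad Lf(x,\beta)=f(x,\beta-2(\beta\cdot n)n),
\end{equation}
where $0<\alpha\le1$. Following Ghattassi, Huo and Masmoudi \cite{GHM1}, we consider three settings.
\begin{enumerate}[label=(\Alph*)]
\item The torus: $\Omega=\mathbb{T}^3$.
\item The Dirichlet condition: $T_\eps=T_b$ on $S$.
\item The Robin condition: $\eps^r\partial_nT_\eps+T_\eps=T_b$ on $S$, with $r\ge0$.
\end{enumerate}
In (B) and (C), $\Omega\subset\mathbb{R}^3$ is a bounded domain with $C^\infty$ boundary. Both conditions have the form
\begin{equation}\label{eq:bT}
\cB T_\eps:=\sigma\eps\,\partial_nT_\eps+(1-\sigma)T_\eps=(1-\sigma)T_b,\qquad\sigma\in[0,1],
\end{equation}
with $\sigma=\sigma_\eps=0$ in (B) and $\sigma=\sigma_\eps=(1+\eps^{1-r})^{-1}$ in (C). The limit $\sigma_*=\lim_{\eps\to0}\sigma_\eps$ is $0$ in (B) and for $r>1$. It is $\frac12$ for $r=1$, and $1$ for $r<1$.

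\subsection{Formal derivation of the limit system}
Away from $t=0$ and from the boundary, \eqref{eq:psi} gives
\[
\psi_\eps\approx T_\eps^4-\eps\beta\cdot\nabla T_\eps^4+\eps^2\big((\beta\cdot\nabla)^2-\partial_t\big)T_\eps^4 .
\]
Inserted in \eqref{eq:T}, this yields $\partial_t\cE(T)=\Delta\Phi(T)$, where
\[
\cE(T)=T+4\pi T^4,\qquad \Phi(T)=T+\tfrac{4\pi}{3}T^4 .
\]
The data of this equation come from two layers. In the fast time $\tau=t/\eps^2$ one finds, for each $x$,
\begin{equation}\label{eq:il}
\partial_\tau\Theta=\av{\Psi-\Theta^4},\qquad\partial_\tau\Psi=\Theta^4-\Psi,\qquad(\Theta,\Psi)|_{\tau=0}=(T_0,\psi_0).
\end{equation}
The sum $\Theta+\av\Psi$ is conserved, so the end state $\Theta_\infty$ satisfies $\cE(\Theta_\infty)=T_0+\av{\psi_0}$. At each point of $S$, with $y$ the distance to the boundary divided by $\eps$ and $\mu=-\beta\cdot n$, one finds the \emph{nonlinear Milne problem}
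\begin{equation}\label{eq:milne}
\begin{cases}
\theta''+\av{\phi-\theta^4}=0,\qquad \mu\partial_y\phi+\phi=\theta^4,& y>0,\\
-\sigma\theta'(0)+(1-\sigma)\theta(0)=(1-\sigma)T_b,\\
\phi(0,\cdot)=\alpha\psi_b+(1-\alpha)L\phi(0,\cdot),&\mu>0.
\end{cases}
\end{equation}
We call a solution bounded if $\theta\ge0$ is bounded and $\phi$ is bounded in $y$ for each $\beta$. If $\theta$ has a limit $\theta_\infty$, we put $K_\sigma(T_b,\psi_b)=\Phi(\theta_\infty)$. The expected limit problem is
\begin{equation}\label{eq:limit}
\partial_t\cE(\overline T)=\Delta\Phi(\overline T),\qquad
\cE(\overline T)|_{t=0}=T_0+\av{\psi_0},\qquad
\Phi(\overline T)|_S=K_\sigma(T_b,\psi_b).
\end{equation}

\subsection{Main results of the paper}
All data are nonnegative. We use two classes of data, and in neither is any relation between $T_0,\psi_0,T_b,\psi_b$ required.
\begin{itemize}
\item \textbf{Integrable data:} $T_0\in L^1(\Omega)$, $\psi_0\in L^1(\Omega\times\Sp)$, $T_b\in L^4(S)$ and $\psi_b\in L^1((0,t_*)\times\Sigma_-)$. On $\Sigma_\pm$ we always use the measure with density $|\beta\cdot n|$.
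\item \textbf{Smooth data:} the four functions are $C^\infty$ on the closures of their domains.
\end{itemize}

\begin{theorem}\label{thm:main}
Let the data be integrable and $0<\eps\le\eps_0(\Omega,\alpha)$. In each of the settings (A), (B), (C), the following hold.
\begin{enumerate}
\item \textbf{Well-posedness:} The system \eqref{eq:T}--\eqref{eq:bT} has a unique weak solution.
\item \textbf{Milne problem:} For each $\sigma\in[0,1]$ and almost every point of $S$, \eqref{eq:milne} has exactly one bounded solution, and $\theta$ tends exponentially to a constant.
\item \textbf{Diffusive limit:} Problem \eqref{eq:limit} with $\sigma=\sigma_*$ has a unique weak solution $\overline T$. As $\eps\to0$,
\[
T_\eps\to\overline T\ \text{ in }L^4(Q),\qquad\psi_\eps\to\overline T^4\ \text{ in }L^1(Q\times\Sp).
\]
The initial data may also depend on $\eps$, provided they converge in $L^1$.
\item \textbf{Rate of convergence:} Suppose the data are smooth, and strictly positive if $r<1$. For $0<t_0<t_*$ and $1\le p<\infty$,
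\begin{equation}\label{eq:rate}
\operatorname*{ess\,sup}_{t_0<t<t_*}\Big(\|T_\eps-\overline T\|_{L^p(\Omega)}+\|\psi_\eps-\overline T^4\|_{L^p(\Omega\times\Sp)}\Big)\le C\eps^s .
\end{equation}
Here $s=1$ in (A), $s=1/p$ in (B) and in (C) with $r=1$, and $s=\min(1/p,|r-1|)$ in (C) with $r\ne1$. None of these exponents can be increased. If $\psi_b=T_b^4$, then \eqref{eq:rate} holds with $s=1$ for $p\le2$ and all $r\ge0$.
\end{enumerate}
\end{theorem}

The rates come from a pointwise estimate. Let $d\in C^\infty(\overline\Omega)$ be a concave nondecreasing function of the distance to $\partial\Omega$, equal to that distance in a collar of $\partial\Omega$. Let $\chi$ be a smooth cutoff supported in the collar, with $\chi=1$ near $\partial\Omega$. Set
\[
y=d/\eps,\qquad\tau=t/\eps^2,\qquad\mu=\beta\cdot\nabla d,\qquad\varrho=\sqrt{t+d^2}.
\]
Let $\overline T_\sigma$ solve \eqref{eq:limit}. Let $(\theta,\phi)$ solve \eqref{eq:milne} with the data at time $t$ and at the boundary point $x_b$ nearest to $x$. A tilde denotes a layer profile minus its end state; for instance $\tilde\theta=\theta-\theta_\infty$ and $\tilde\phi=\phi-\theta_\infty^4$. Define
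\[
T^a=\overline T_\sigma+\chi\tilde\theta+\tilde\Theta,\qquad\psi^a=\overline T_\sigma^4+\chi\tilde\phi+\tilde\Psi .
\]
Finally, let $\psi^\sharp$ solve the linear problem \eqref{eq:psi}--\eqref{eq:bpsi} with $T^a$ in place of $T_\eps$ and initial value $\psi_0$. On the torus we put $d\equiv1$ and omit everything that refers to the boundary.

\begin{theorem}\label{thm:point}
Let the data be smooth. Assume that $\sigma\le\frac12$ or that the data are strictly positive. There are $C,\gamma>0$, independent of $\eps$ and $\sigma$, such that almost everywhere in $Q\times\Sp$
\begin{equation}\label{eq:point}
|T_\eps-T^a|+|\psi_\eps-\psi^\sharp|\le\frac{C\eps}{\varrho},\qquad
|\psi_\eps-\psi^a|\le\frac{C\eps}{\varrho}\Big(1+\frac{e^{-\gamma y}}{|\mu|+y+\eps}\Big).
\end{equation}
\end{theorem}

The same estimates hold for the steady problem with $\varrho=1$; see Theorem \ref{thm:steady}.

The closest earlier work is that of Ghattassi, Huo and Masmoudi. In \cite{GHM1} they prove the diffusive limit when $\psi_0-T_0^4\to0$ and $\psi_b=T_b^4$. Their rates, read in $L^2$, are $\eps$ in (A), $\eps^{1/2}$ in (B) and $\eps^{\min(1,r)/2}$ in (C). In \cite{GHM2} they construct solutions of \eqref{eq:milne} for $\sigma=0$, $\alpha=1$. They prove uniqueness for nearly well-prepared data, and locally under a spectral assumption, and they leave the general case open. Under that spectral assumption they justify the boundary layer expansion of the \emph{steady} problem, for a flat boundary in \cite{GHM3} and for a disk in \cite{GHM4}. Initial layers were treated by Li \cite{Li}, for a related model on the torus with data close to equilibrium. Earlier studies of the coupled system and its layers include \cite{Kel,KSi,KS,Lai}.

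Theorems \ref{thm:main} and \ref{thm:point} treat the evolution problem with both layers present, for data of any size and in any smooth domain. They also show that the Robin exponent $r=1$ is critical. For $r<1$ the limit does not depend on $T_b$; if $\psi_b$ is isotropic, its boundary value is $\psi_b^{1/4}$. Hence $\overline T=T_b$ on $S$ cannot be expected in the Robin case unless the data are well prepared, although a remark in the introduction of \cite{GHM1} suggests otherwise. Our results have two limitations. We need a smooth boundary, whereas \cite{GHM1} works with $C^1$ domains. For $r<1$ and data that vanish somewhere, we prove convergence but no rate.

The linear theory goes back to \cite{BLP,BSS}. Wu and Guo \cite{WG} showed that the flat Milne layer does not approximate the solution in $L^\infty$ when the boundary is curved, so some loss near $\mu=y=0$ is to be expected in the second estimate of \eqref{eq:point}. In non-convex domains, the $L^2$ rate $\eps^{1/2}$ for linear transport is due to Guo and Wu \cite{GW} and to Ouyang \cite{Ou}. Several of our tools are classical. The $L^1$ contraction property was used for radiative transfer without conduction in \cite{Me,BGP}. Sub- and supersolutions appear in \cite{CS,DV,GHM2,OW}. Our corrected weights and barriers are in the spirit of Evans' perturbed test functions \cite{Ev}. The new ingredients are a convexity argument for the Milne problem (Lemma \ref{lem:convex}), a stability estimate that is uniform in $\eps$ and $\sigma$ (Lemma \ref{lem:stab}), and an explicit majorant \eqref{eq:m} that absorbs the grazing singularity without a geometric correction.

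Section \ref{sec:wp} deals with well-posedness and stability, and Section \ref{sec:milne} with the Milne problem. Theorem \ref{thm:point} is proved in Section \ref{sec:barrier}. Section \ref{sec:limit} completes the proof of Theorem \ref{thm:main} and treats the steady problem. Two estimates for the limit equation are proved in the appendix.

\textbf{Notations:} We write $\|\cdot\|_p$ for the $L^p$ norm over the whole domain of a function, and $f_+=\max(f,0)$. We say that $F$ \emph{follows the sign of} $u$ if $uF\ge0$ and $F=0$ where $u=0$. The function $B$ is a strictly increasing extension of $T\mapsto T^4$ from a given interval to $\mathbb{R}$. When it is used, $\cE=T+4\pi B$ and $\Phi=T+\frac{4\pi}3B$.

\section{Weak solutions and uniform stability}\label{sec:wp}

\subsection{Weak solutions and Kato's inequality}
Put
\[
\cH=\eps^2(\partial_t-\Delta),\qquad\cL=\eps^2\partial_t+\eps\beta\cdot\nabla+1,\qquad\cR v=\big(v-(1-\alpha)Lv\big)|_{\Sigma_-}.
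\]
We use two standard linear facts. For integrable $f,b,u_0$, the problem $\cH u=f$, $\cB u=b$, $u(0)=u_0$ has a unique solution $u\in L^1(Q)$, in the sense that
\begin{equation}\label{eq:transp}
-\int_Qu(\partial_t\varphi+\Delta\varphi)=\eps^{-2}\int_Qf\varphi+\int_\Omega u_0\varphi(0)+\int_Sb\,(\eps^{-1}\varphi-\partial_n\varphi)
\end{equation}
whenever $\varphi\in C^2(\overline Q)$, $\cB\varphi=0$ and $\varphi(t_*)=0$. Likewise, integrable values of $\cL v$, $\cR v$ and $v(0)$ determine a unique integrable $v$ with integrable traces. It is found by integrating along characteristics and summing over reflections, and the sum converges because $\alpha>0$. Both solutions depend continuously and monotonically on their data.

\begin{definition}
A weak solution of \eqref{eq:T}--\eqref{eq:bT} is a nonnegative pair $T\in L^4(Q)$, $\psi\in L^1(Q\times\Sp)$ with the prescribed initial values such that, in the above sense,
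\[
\cH T=\av{\psi-T^4},\qquad\cL\psi=T^4,\qquad\cB T=(1-\sigma)T_b,\qquad\cR\psi=\alpha\psi_b.
\]
\end{definition}

Call a pair of weights $\xi(x),\zeta(x,\beta)\ge0$ \emph{admissible} if $\xi\in W^{2,\infty}$, $\zeta$ is Lipschitz, $\partial_n\xi\ge0$ on $\partial\Omega$, and $\zeta\ge(1-\alpha)L\zeta$ on $\Sigma_+$.

\begin{lemma}\label{lem:kato}
Let $F\in L^1(Q)$ follow the sign of $u$, and suppose that, with integrable data,
\[
\cH u+\av{F-v}=f,\qquad\cL v-F=g,\qquad\cB u\le0 .
\]
Put $U=u_+$, $V=v_+$, $W=F_+$, and
\[
I=-U\Delta\xi+\eps^{-2}W\av{\xi-\zeta}+\eps^{-2}\av{V(\zeta-\xi-\eps\beta\cdot\nabla\zeta)} .
\]
Then for admissible weights and almost every $t$,
\begin{align*}
\Big[\int_\Omega\big(U\xi+\av{V\zeta}\big)\Big]_0^t+\int_0^t\!\!\int_\Omega I
&\le\eps^{-2}\int_0^t\!\!\int_\Omega\big(f\xi\one_{u>0}+\av{g\zeta\one_{v>0}}\big)\\
&\quad+\eps^{-1}\int_0^t\!\!\int_{\Sigma_-}(\cR v)_+\zeta .
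\end{align*}
\end{lemma}

\begin{proof}
Let $j$ be smooth and convex, with $j=0$ on $(-\infty,0]$ and $j'\le1$. For smooth data, multiply the first equation by $\xi j'(u)$ and integrate by parts. The boundary integrand $\xi j'(u)\partial_nu-j(u)\partial_n\xi$ is nonpositive, because $\cB u\le0$. The resulting inequality extends to integrable data by density. We then let $j(u)\to u_+$ and use $\one_{u>0}\av{v-F}\le\av{V-W}$.

Along characteristics, $\cL V\le W+g\one_{v>0}$. Multiply this by $\zeta$ and integrate. Since $V\le(\cR v)_++(1-\alpha)LV$ on $\Sigma_-$, admissibility lets us discard the integrals of $V$ over $\Sigma_+$. Add the two inequalities.
\end{proof}

For $\xi=\zeta=1$ we have $I=0$. This gives the comparison principle and the uniqueness of weak solutions. In particular, if $T_0,T_b\in[T_{\min},T_{\max}]$ and $\psi_0,\psi_b\in[T_{\min}^4,T_{\max}^4]$ with $T_{\min}\ge0$, then the solution obeys the same bounds.

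\subsection{Stability uniformly in the mean free path}

\begin{lemma}\label{lem:weights}
Let $\Omega$ be a bounded domain. There are $\eps_0,N_0,c,C>0$ such that for $\eps\le\eps_0$ and $N\ge N_0$ some admissible weights satisfy $\xi,\zeta\le CN\eps(1+y)$ and, for all $U,V,W\ge0$,
\begin{equation}\label{eq:coerc}
I\ge c\big(U+W+\av V\big)+\eps^{-1}\one_{y<1/4}\,(cNW-CU).
\end{equation}
\end{lemma}

\begin{proof}
Let $-\Delta h=1$ in $\Omega$ and $h=0$ on $\partial\Omega$. Put $C_0=\|\nabla h\|_\infty$, $q=y(1-4y)_+^2$ and $\vartheta=(-\mu-y-\frac12)_+$. Define
\begin{align*}
\xi&=h+C_1N\eps-C_0\eps q,\\
\zeta&=h+C_1N\eps+\eps\beta\cdot\nabla h+\eps^2(\beta\cdot\nabla)^2h+\tfrac16\eps^2-N\eps\vartheta .
\end{align*}
For $C_1$ large, depending on $\Omega$ and $\alpha$, these weights are admissible and have the stated size. Clearly $-\Delta\xi\ge1-C\eps^{-1}\one_{y<1/4}$. Where $\vartheta>0$ we have
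$\vartheta-\eps\beta\cdot\nabla\vartheta=-y-\frac12+O(\eps)\le0$. Hence
\[
\zeta-\xi-\eps\beta\cdot\nabla\zeta\ge\tfrac16\eps^2-\eps^3(\beta\cdot\nabla)^3h\ge\tfrac1{12}\eps^2 .
\]
Finally, $\av\vartheta\ge\pi/16$ for $y\le\frac14$, so for large $N$
\[
\av{\xi-\zeta}=\tfrac{2\pi}3\eps^2+N\eps\av\vartheta-4\pi C_0\eps q\ge\tfrac{2\pi}3\eps^2+cN\eps\one_{y<1/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stab}
Let $(T_i,\psi_i)$, $i=1,2$, be weak solutions with the same $\eps\le\eps_0$ and the same $\sigma$. Assume $T_2\le k$, where $k\ge1$. Write $[\,\cdot\,]$ for the difference between the two problems, and put
\[
D=\|[T_0]\|_1+\|[\psi_0]\|_1+\|[\psi_b]\|_1+k^3\|[T_b]\|_1+\|[T_b]\|_4^4 .
\]
Then $\|[T]\|_1+\|[T^4]\|_1+\|[\psi]\|_1\le C(D+D^{1/4})$, with $C=C(\Omega,\alpha,t_*)$.
\end{lemma}

\begin{proof}
On the torus, apply Lemma \ref{lem:kato} with the weights $(1,1)$ and then $(1,1-\eps^2)$. Now let $\Omega$ be a bounded domain.

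\textbf{Lifting the boundary temperature.} Let $\cH z+z=0$, $\cB z=(1-\sigma)[T_b]$ and $z(0)=0$. For $j=1,4$, let $z_j$ solve the same problem with $|[T_b]|^j$ in place of $[T_b]$. The solution operator is positive and maps $1$ to a function bounded by $1$. Thus $|z|^j\le z_j$ by Jensen's inequality.

The function $\varphi=2+y-(2-3\sigma)e^{-y}$ is nonnegative. It satisfies $\cB\varphi=0$ and $\eps^{-1}\varphi-\partial_n\varphi=3/\eps$ on $\partial\Omega$, and $\varphi-\eps^2\Delta\varphi\ge1+y$ for small $\eps$. Using it in \eqref{eq:transp}, with a nonincreasing cutoff in time, gives
\begin{equation}\label{eq:z}
\int_Q(1+y)\big(k^3|z|+z^4\big)\le3\eps D .
\end{equation}

\textbf{The weighted estimate.} Take $B(T)=|T|^3T$ and set
\[
u=[T]-z,\quad v=[\psi],\quad F=B(T_1)-B(T_2+z),\quad G=B(T_2+z)-B(T_2).
\]
Lemma \ref{lem:kato} applies to $\pm(u,v,F)$, with $f=\pm(z-4\pi G)$ and $g=\pm G$. We use the weights of Lemma \ref{lem:weights}. Since $|G|\le C(k^3|z|+z^4)$, \eqref{eq:z} shows that all the data terms are at most $CND$. Since $|F|\ge u^4/8$, we have $cNW-CU\ge-CN^{-1/3}$. The set $\{y<\frac14\}$ has measure $O(\eps)$, so
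\[
\|u\|_1+\|F\|_1+\|v\|_1\le CND+CN^{-1/3}.
\]
Choose $N=N_0+D^{-3/4}$, or let $N\to\infty$ if $D=0$. The remaining terms $z$ and $G$ are controlled by \eqref{eq:z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Only existence remains. Suppose first that $T_0,T_b\le k$ and $\psi_0,\psi_b\le k^4$. Given $0\le T\le k$, solve $\cL\psi=T^4$ and then
\[
(\cH+16\pi k^3)\widehat T=16\pi k^3T-4\pi T^4+\av\psi,
\]
with the prescribed data. The map $T\mapsto\widehat T$ preserves order and the interval $[0,k]$. Its iterates starting from $0$ therefore increase to a solution. For general data, truncate at the levels $(k,k^4)$. The corresponding solutions increase with $k$. By Lemma \ref{lem:stab}, applied with the zero solution as $(T_2,\psi_2)$, they are bounded in $L^4\times L^1$. Their limit is a weak solution.
\end{proof}

\section{The nonlinear Milne problem}\label{sec:milne}

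In this section $T_b\ge0$ is a number and $g=\psi_b\ge0$ is a function on $\{\mu>0\}$. We write $\|g\|=\int_{\mu>0}\mu|g|\,d\beta$. The next theorem contains Theorem \ref{thm:main}(2).

\begin{theorem}\label{thm:milne}
For $\sigma\in[0,1]$ and $\|g\|<\infty$, problem \eqref{eq:milne} has exactly one bounded solution. It is nondecreasing in $(T_b,g)$, and $\theta$ tends exponentially to a constant $\theta_\infty$. Moreover,
\[
\theta+\av{\mu^2\phi}\equiv\Phi(\theta_\infty)=K_\sigma(T_b,g).
\]
For two sets of data with $\theta_2\le k$, $k\ge1$, we have
\begin{equation}\label{eq:Kstab}
|[K_\sigma]|\le C(\alpha)\,(D+D^{1/4}),\qquad D=\|[g]\|+k^3|[T_b]|+|[T_b]|^4 .
\end{equation}
\end{theorem}

\subsection{Reduction to a scalar equation}
For $F\in L^\infty(\mathbb{R}_+)$, let $\mathcal{T}F$ be the bounded solution of $\mu\partial_y\phi+\phi=F$ with $\phi(0,\mu)=(1-\alpha)\phi(0,-\mu)$ for $\mu>0$. Let $E_m(y)=\int_0^1\mu^{m-2}e^{-y/\mu}d\mu$. For $m\ge2$, $E_m$ is comparable to $e^{-y}/(1+y)$. Integration along characteristics gives
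\[
\cG F(y):=\av{\mu^2\mathcal{T}F}=2\pi\int_0^\infty\big(E_3(|y-y'|)+(1-\alpha)E_3(y+y')\big)F(y')\,dy' .
\]
It follows that $\cG1=\frac{4\pi}3-2\pi\alpha E_4$ and
\[
-(\cG F)''=\av{F-\mathcal{T}F}=:\cA F,\qquad(\cG F)'(0)=2\pi\alpha\int_0^\infty E_2F=:J(F).
\]
The operator $\cG$ is positive semidefinite on $L^2(\mathbb{R}_+)$. Indeed, it is a convex combination of the convolutions of $2\pi E_3(|\cdot|)$ with the zero extension and with the even extension of $F$, and $E_3(|\cdot|)$ has a positive Fourier transform. Both $\cG$ and $4\pi-\cA$ have nonnegative kernels, and $\cA$ is bounded for the norm $\|s\|_Y=\int_0^\infty(1+y)|s|\,dy$.

Put $\fb u=-\sigma u'(0)+(1-\sigma)u(0)$ and $s_g=\alpha\int_{\mu>0}ge^{-y/\mu}d\beta$, so that $\|s_g\|_Y\le2\|g\|$. In \eqref{eq:milne} we have $\phi=\mathcal{T}B(\theta)+\alpha ge^{-y/\mu}\one_{\mu>0}$. The problem is therefore equivalent to
\begin{equation}\label{eq:scalar}
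-\big(\theta+\cG B(\theta)\big)''=s,\qquad\fb\theta=b,
\end{equation}
with $s=s_g$ and $b=(1-\sigma)T_b$. Write $\hat s(y)=\int_y^\infty(y'-y)s(y')\,dy'$. For bounded $\theta$, the differential equation says that
\begin{equation}\label{eq:Kint}
\theta+\cG B(\theta)=K-\hat s\quad\text{for some constant }K .
\end{equation}
This is the analogue of the $K$-integral of classical radiative transfer. Define $\theta_\infty=\Phi^{-1}(K)$, $\tilde\theta=\theta-\theta_\infty$ and $\tilde F=B(\theta)-B(\theta_\infty)$. Then \eqref{eq:Kint} becomes
\begin{equation}\label{eq:tilde}
\tilde\theta+\cG\tilde F=2\pi\alpha B(\theta_\infty)E_4-\hat s .
\end{equation}

\subsection{Two basic estimates}

\begin{lemma}\label{lem:convex}
Let $u$ and $F$ be bounded, with $F$ following the sign of $u$. Assume $-(u+\cG F)''=s$, $\|s\|_Y<\infty$ and $\fb u\le0$. Put $U=u_+$, $W=F_+$ and $D=\|s_+\|_Y$. Then, with $C=C(\alpha)$,
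\[
(1-\sigma)U(0)+\int_0^1W\le CD,\qquad\sup_{\mathbb{R}_+}\,(U+\cG W)\le\min_{[0,1]}U+CD .
\]
\end{lemma}

\begin{proof}
The function $u$ is $C^1$ on $[0,\infty)$, and Kato's inequality gives
\[
-U''\le\one_{u>0}(s-\cA F)\le s_+-\cA W .
\]
Hence $H=U+\cG W+\widehat{s_+}$ is convex. It is also bounded, so it is nonincreasing.

If $u(0)>0$, the condition $\fb u\le0$ forces $\sigma>0$ and $u'(0)\ge(1-\sigma)u(0)$. So in all cases the right derivative satisfies $U'(0)\ge(1-\sigma)U(0)\ge0$. Since
\[
0\ge H'(0)=U'(0)+J(W)-\int_0^\infty s_+,
\]
we obtain $(1-\sigma)U(0)+J(W)\le D$ and $H'(0)\ge-D$. The first estimate follows. For $y\in[0,1]$ we have $E_3(|y-y'|)\le CE_2(y')$, so $\cG W(y)\le CJ(W)$. By convexity,
\[
\sup H=H(0)\le H(y)+D\le U(y)+CD.\qedhere
\]
\end{proof}

Taking $D=0$ gives a comparison principle for \eqref{eq:scalar}, for any strictly increasing $B$. Indeed, $W$ then vanishes on $[0,1]$, hence so does $U$, and hence $U\equiv0$.

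\begin{lemma}\label{lem:res}
For $A>0$ there is $\gamma\in(0,\frac18]$ with the following property. If $0\le a(y)\le A$, then $u\mapsto u+\cG(au)$ is invertible on $L^\infty(\mathbb{R}_+)$. For $0\le\nu\le2\gamma$, its inverse is bounded for the norm $\|e^{\nu y}\cdot\|_\infty$ by a constant depending only on $A$.
\end{lemma}

\begin{proof}
Let $u+\cG(au)=f$ with $u$ bounded. Fix $y_0\ge0$ and put $m=e^{-3\gamma|y-y_0|}$ and $G=mau$. By Schur's test, $m\cG m^{-1}-\cG$ has norm at most $C\gamma$ on $L^2$. Multiply the equation by $mG$ and use the positivity of $\cG$:
\[
(A^{-1}-C\gamma)\|G\|_2^2\le\|mf\|_2\|G\|_2 .
\]
For small $\gamma$ this gives
\[
|u(y_0)|\le|f(y_0)|+C\|G\|_2\le|f(y_0)|+C\|mf\|_2 .
\]
The weighted bounds follow. Invertibility follows by the method of continuity.
\end{proof}

\subsection{Dependence on the data}
The barriers will require \eqref{eq:scalar} with an additional source. Assume that
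\begin{equation}\label{eq:B}
\begin{gathered}
B\in C^{3,1}(\mathbb{R})\text{ is strictly increasing and affine near }\pm\infty,\\
1-\sigma+\inf B'\ge c_0>0 .
\end{gathered}
\end{equation}
Take $\gamma$ from Lemma \ref{lem:res} with $A=\sup B'$, and put $\omega(y)=e^{-\gamma y}\log(2+1/y)$.

\begin{lemma}\label{lem:smooth}
Assume \eqref{eq:B}. For $g\in L^\infty$ and $\delta,b\in\mathbb{R}$, problem \eqref{eq:scalar} with $s=s_g+\delta\omega$ has a unique solution $\theta\in L^\infty$. The constant $K$ is a $C^{3,1}$ function of the parameters $(g,\delta,b,\sigma)$. If $\partial$ is any derivative of order at most two in the parameters, then
\begin{equation}\label{eq:decay}
|\partial\tilde\theta|+|\partial\tilde\theta'|+|\partial\tilde F|\le Ce^{-\gamma y},\qquad|\tilde\theta|\le C\big(e^{-2\gamma y}+|\delta|e^{-\gamma y}\big).
\end{equation}
All bounds are uniform on bounded sets of parameters.
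\end{lemma}

\begin{proof}
The map $\theta\mapsto\theta+\cG B(\theta)$ is $C^{3,1}$ on $L^\infty$. By Lemma \ref{lem:res}, its derivative has a uniformly bounded inverse. By Hadamard's global inverse function theorem, \eqref{eq:Kint} has exactly one solution $\theta$ for each $K$, and it is a $C^{3,1}$ function of $(K,\hat s)$. The boundary condition becomes the scalar equation $\Lambda=b$, where
\[
\Lambda=\fb\theta=\sigma\Big(J(B(\theta))-\int_0^\infty s\Big)+(1-\sigma)\big(K-\hat s(0)-\cG B(\theta)(0)\big).
\]

We claim that $|\partial_K\Lambda|\ge c>0$. With $a=B'(\theta)$, the function $u=\partial_K\theta$ satisfies $u+\cG(au)=1$ and $\fb u=\lambda:=\partial_K\Lambda$. Apply Lemma \ref{lem:convex} to $\pm(u-\lambda e^{-y})$. These functions are annihilated by $\fb$, and their sources have $Y$-norm at most $C|\lambda|$. The first estimate of that lemma and \eqref{eq:B} give $c_0\min_{[0,1]}U\le C|\lambda|$. The second then gives $\|u\|_\infty\le C|\lambda|$. As $1\le C\|u\|_\infty$, the claim follows. Thus $\Lambda=b$ has exactly one solution $K$, and the implicit function theorem gives its regularity.

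In \eqref{eq:tilde} we have $\tilde F=a\tilde\theta$ for some $0\le a\le A$, and the right side is $O(e^{-y})+O(|\delta|e^{-\gamma y})$. Lemma \ref{lem:res} gives the last bound in \eqref{eq:decay}. Differentiating \eqref{eq:tilde} in the parameters gives equations for $\partial\tilde\theta+\cG(B'(\theta)\partial\tilde\theta)$. Their right sides are $O(e^{-\gamma y})$, by induction on the order, because $|B^{(j)}(\theta)-B^{(j)}(\theta_\infty)|\le C|\tilde\theta|$ for $j\le3$. Lemma \ref{lem:res} bounds $\partial\tilde\theta$, and hence $\partial\tilde F$. Differentiating \eqref{eq:tilde} in $y$ bounds $\partial\tilde\theta'$.
\end{proof}

One checks directly that $\tilde\phi=\phi-B(\theta_\infty)$ is given by
\begin{equation}\label{eq:phi}
\begin{gathered}
\tilde\phi=P(y,\mu)+Z(\beta)e^{-y/\mu}\one_{\mu>0},\qquad P=\int_0^\infty e^{-\lambda}\tilde F\big((y-\mu\lambda)_+\big)\,d\lambda,\\
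Z=\alpha\big(g-B(\theta_\infty)\big)+(1-\alpha)P(0,-\mu)-\tilde F(0).
\end{gathered}
\end{equation}
By \eqref{eq:decay}, $P$ and its first derivatives in $y$, $\mu$ and the parameters are $O(e^{-\gamma y})$.

\begin{proof}[Proof of Theorem \ref{thm:milne}]
Take $B(T)=|T|^3T$. Uniqueness and monotonicity follow from the comparison principle. Exponential decay follows from \eqref{eq:tilde} and Lemma \ref{lem:res}, since $\hat s_g\le\|g\|e^{-y}$. The identity for $\theta+\av{\mu^2\phi}$ is \eqref{eq:Kint}.

For \eqref{eq:Kstab}, put $z=(1-\sigma)[T_b]e^{-y}$ and
\[
u=[\theta]-z,\qquad F=B(\theta_1)-B(\theta_2+z),\qquad G=B(\theta_2+z)-B(\theta_2).
\]
Then $\fb u=0$, and $-(u+\cG F)''=s_{[g]}+z''-\cA G$ has $Y$-norm at most $CD$. Apply Lemma \ref{lem:convex} to $\pm u$. Since $|F|\ge u^4/8$, we get $\min_{[0,1]}U\le CD^{1/4}$, and so $|u+\cG F|\le C(D+D^{1/4})$. The left side tends to $|[K_\sigma]|$ at infinity.

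For existence, first let $\sigma<1$, $T_b\le k$ and $g\le k^4$. Use Lemma \ref{lem:smooth} with $\delta=0$ and $B=T^4$ on $[0,k]$. Comparison with constants gives $0\le\theta\le k$, so $\theta$ solves \eqref{eq:milne}. In general, approximate by $g_j=\min(g,j)$ and $\sigma_j<1$. Comparing with the zero solution in \eqref{eq:Kstab} bounds $K_j$, and $0\le\theta_j\le K_j$. By \eqref{eq:Kint}, the derivatives $\theta_j'$ are bounded. A subsequence converges locally uniformly, and we pass to the limit in \eqref{eq:Kint} and in $\Lambda=b$.
\end{proof}

\section{The barrier method}\label{sec:barrier}

We now prove Theorem \ref{thm:point}. Extend the data smoothly to $t\le t_*+1$, and let $T_{\min},T_{\max}$ be bounds for them as in Section \ref{sec:wp}. Take $T_{\min}>0$ if the data are strictly positive. We can choose $B$ satisfying \eqref{eq:B} with $B=T^4$ on $[T_{\min},T_{\max}]$. If $T_{\min}=0$, we take $B=|T|^3T$ near $0$ and use $\sigma\le\frac12$. The solution and the unperturbed profiles take their values in this interval, so they are not affected by replacing $T^4$ with $B$.

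\subsection{The initial layer}
Add a source $\delta e^{-\gamma\tau}$ to the first equation of \eqref{eq:il}. Then $\Theta+\av\Psi$ is explicit, and
\[
\cE(\Theta_\infty)=T_0+\av{\psi_0}+\delta/\gamma .
\]
With $\tilde F_0=B(\Theta)-B(\Theta_\infty)$, the system becomes
\[
\partial_\tau\tilde\Theta+\tilde\Theta+4\pi\tilde F_0=\delta(1-1/\gamma)e^{-\gamma\tau},\qquad\partial_\tau\tilde\Psi+\tilde\Psi=\tilde F_0 .
\]
Since $B'\ge0$ and $\gamma<1$, Duhamel's formula shows that $\tilde\Theta$ and $\tilde\Psi$ are $O(e^{-\gamma\tau})$. Differentiating the equations gives the same bound for their derivatives of order at most two in $(T_0,\psi_0,\delta)$.

\subsection{Construction of the upper barrier}
Let $M$ be a large constant, to be fixed below. Put $\ell=M^2\eps$ and
\[
\rho=\sqrt{\varrho^2+\ell^2},\qquad\eta=\frac\eps\rho,\qquad\eta_b=\frac{\eps}{\sqrt{t+\ell^2}},\qquad\eta_0=\frac\eps{\sqrt{d^2+\ell^2}} .
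\]
Thus $c\eps\le\eta\le\min(\eta_b,\eta_0)$ and $\eta_b,\eta_0\le M^{-2}$. We may assume $\ell\le\frac12$, since otherwise \eqref{eq:point} follows from boundedness. \emph{Until $M$ is fixed, all constants are independent of $M$, $\eps$ and $\sigma$.}

\textbf{The perturbed profiles.} Let $0\le\kappa\le1$ be smooth, with $\kappa=1$ on $[0,1]$ and $\kappa=0$ on $[2,\infty)$. Put $T_\star=T_{\max}+3$. We raise the data near the corner $\{0\}\times\partial\Omega$:
\begin{align*}
T_b^+&=T_b+\kappa(t/\ell^2)(T_\star-T_b),&\psi_b^+&=\psi_b+\kappa(t/\ell^2)(B(T_\star)-\psi_b),\\
T_0^+&=T_0+\kappa(d^2/\ell^2)(T_\star-T_0),&\psi_0^+&=\psi_0+\kappa(d^2/\ell^2)(B(T_\star)-\psi_0).
\end{align*}
Let $(\theta^+,\phi^+)$ be given by Lemma \ref{lem:smooth} with
\[
g=\psi_b^+,\qquad\delta=M\eta_b,\qquad b=(1-\sigma)T_b^++M\eta_b .
\]
Here we use local frames on $\partial\Omega$, so that $g$ is defined on a fixed half sphere. Let $(\Theta^+,\Psi^+)$ be the initial layer with $\delta=M\eta_0$ and initial value $(T_0^++M\eta_0,\psi_0^+)$. The boundary parameters satisfy $|\partial_t^j\nabla^k\cdot|\le C(t+\ell^2)^{-j}$, and the initial ones satisfy $|\nabla^k\cdot|\le C(d^2+\ell^2)^{-k/2}$. Hence Lemma \ref{lem:reg} of the appendix provides a bounded solution of
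\[
\partial_t\cE(\overline T^+)-\Delta\Phi(\overline T^+)=M\eps\rho^{-3},\qquad\overline T^+|_S=\theta_\infty^+,\qquad\overline T^+|_{t=0}=\Theta_\infty^+ ,
\]
which satisfies \eqref{eq:reg}.

\textbf{The corner.} Where $t\le\ell^2$ and $d\le\ell$, the layer parameters are within $C/M$ of those of the constant solution $T_\star$. So the layer corrections are $O(1/M)$ there. The function
\[
\Phi(T_\star)-C/M-C'(C''t+d^2)/\ell^2
\]
is a subsolution for $\Phi(\overline T^+)$ if $C''\ge1+\sup|\Delta(d^2)|$, and it lies below the data if $C$ and $C'$ are large. Therefore, for some $c_1\in(0,\frac12]$ and all large $M$,
\begin{equation}\label{eq:corner}
\overline T^+\ge T_{\max}+2\quad\text{where }\varrho\le2c_1\ell .
\end{equation}
From now on we work in $\cU=\{\varrho\ge c_1\ell\}$. There $\varrho$ is comparable to $\rho$, and $\eps\le\varrho$ for large $M$. Split $\cU$ into $\cU_b=\cU\cap\{d^2\le t\}$ and $\cU_0=\cU\setminus\cU_b$. In $\cU_b$ we have $\tau\ge c\eta^{-2}$, and in $\cU_0$ we have $y\ge c\eta^{-1}$. Consequently
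\begin{equation}\label{eq:split}
\begin{aligned}
&\eta_b\le C\eta\ \text{ and }\ e^{-\gamma\tau}\le C\eta^3&&\text{in }\cU_b,\\
&\eta_0\le C\eta\ \text{ and }\ e^{-\gamma y}\le C\eta^3&&\text{in }\cU_0 .
\end{aligned}
\end{equation}
The bound $e^{-\gamma y}\le C\eta^3$ also holds wherever $\chi\neq1$.

\textbf{The majorant.} Let $N=1+4\|\nabla^2d\|_\infty$, and define
\begin{equation}\label{eq:m}
\cD=|\mu|+\tfrac14y+N\eps,\qquad\fm=\eta^3+\eta e^{-\gamma\tau}+\eta e^{-\gamma y}\big(1+\cD^{-1}\big).
\end{equation}
For the derivation $\cL_0=\cL-1$ we have
\[
|\cL_0\eta|\le2\eta^2,\quad\cL_0\tau=1,\quad\cL_0y=\mu,\quad|\cL_0\cD|\le\eps\|\nabla^2d\|_\infty+\tfrac14|\mu|\le\tfrac14\cD .
\]
Hence $|\cL_0\fm|\le(6\eta+\gamma+\frac14)\fm$. On $\partial\Omega$ the function $\fm$ is even in $\mu$. Also $\av{\cD^{-1}}\le C\log(2+1/y)$. So for large $M$,
\begin{equation}\label{eq:mprop}
\cL\fm\ge\tfrac12\fm,\qquad\cR\fm=\alpha\fm,\qquad\av\fm\le C\big(\eta^3+\eta e^{-\gamma\tau}+\chi\eta\omega(y)\big).
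\end{equation}
By \eqref{eq:split}, $\eta_0e^{-\gamma\tau}+\eta_be^{-\gamma y}(1+\cD^{-1})\le C\fm$ in $\cU$.

\textbf{The barrier.} Put $\overline B=B(\overline T^+)$, $G=(\beta\cdot\nabla)^2\overline B-\partial_t\overline B$, and
\[
\overline\psi=\overline B-\eps\beta\cdot\nabla\overline B+\eps^2G_\eps,\qquad G_\eps(t)=\int_0^1G(t+\eps^2\lambda)\,d\lambda .
\]
The time average avoids derivatives of $\overline B$ of order four. Let $\tilde\phi^+_\eps$ be given by \eqref{eq:phi} with $e^{-y/\mu}$ replaced by $e^{-(y+\eps)/\mu}$. It still solves $\mu\partial_y\tilde\phi_\eps^++\tilde\phi_\eps^+=\tilde F^+$. For $0<\mu\le1$ one has the elementary bounds
\begin{equation}\label{eq:graze}
\big|\partial_\mu e^{-(y+\eps)/\mu}\big|+\eps^{-1}\big|e^{-y/\mu}-e^{-(y+\eps)/\mu}\big|\le\frac{Ce^{-y/2}}{\mu+y+\eps}.
\end{equation}
In particular $\tilde\phi_\eps^+$ is Lipschitz in $(t,x)$, and $\tilde\phi_\eps^+-\tilde\phi^+=O(\fm)$. With a constant $C_1$ to be chosen, set
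\[
T^+=\overline T^++\chi\tilde\theta^++\tilde\Theta^+,\qquad\psi^+=\overline\psi+\chi\tilde\phi^+_\eps+\tilde\Psi^++C_1\fm .
\]

\subsection{Proof of Theorem \ref{thm:point}}
We first show that $(T^+,\psi^+)$ is a supersolution in $\cU$.

\textbf{The interior terms.} By \eqref{eq:reg}, the quantities
\[
\eps^2(G_\eps-G),\qquad\eps^4\partial_tG_\eps=\eps^2\big(G(t+\eps^2)-G(t)\big),\qquad\eps^3\nabla G_\eps,\qquad\eps^3\nabla\partial_t\overline B
\]
are all $O(\eta^3)$. Since $\av G=\frac{4\pi}3\Delta\overline B-4\pi\partial_t\overline B$, we obtain
\[
\cL\overline\psi-\overline B=O(\eta^3),\qquad\cH\overline T^++\av{\overline B-\overline\psi}=M\eta^3+O(\eta^3).
\]

\textbf{The initial layer terms.} The errors are $\eps\beta\cdot\nabla\tilde\Psi^+$ and $\eps^2\Delta\tilde\Theta^+$. Both are $O(\eta_0e^{-\gamma\tau})$, so
\[
\cL\tilde\Psi^+-\tilde F_0^+=O(\fm),\qquad\cH\tilde\Theta^++\av{\tilde F_0^+-\tilde\Psi^+}=M\eta_0e^{-\gamma\tau}+O(\av\fm).
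\]

\textbf{The boundary layer terms.} Derivatives of $\chi$ contribute $O(\eta^3)$. In the transport equation, the other errors are $\eps^2\partial_t\tilde\phi_\eps^+$ and $\eps$ times the derivative of $\tilde\phi_\eps^+$ with respect to $x_b$ at fixed $y$ and $\beta$. The latter includes the derivative of $\mu=-\beta\cdot n(x_b)$. By \eqref{eq:phi} and \eqref{eq:graze}, both are $O(\eta_be^{-\gamma y}(1+\cD^{-1}))$.

In normal coordinates, $\Delta$ is the sum of $\partial_d^2+(\Delta d)\partial_d$ and a tangential operator. So \eqref{eq:decay} gives $\cH\tilde\theta^+=-\partial_y^2\tilde\theta^++O(\eta_be^{-\gamma y})$. Therefore
\begin{align*}
\cL(\chi\tilde\phi_\eps^+)-\chi\tilde F^+&=O(\fm),\\
\cH(\chi\tilde\theta^+)+\chi\av{\tilde F^+-\tilde\phi_\eps^+}&=M\chi\eta_b\omega+O(\av\fm).
\end{align*}

\textbf{The nonlinear term.} Let $\mathcal N=B(T^+)-\overline B-\chi\tilde F^+-\tilde F_0^+$. We use \eqref{eq:split} and
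\[
|B(a+z)-B(a)-B(a'+z)+B(a')|\le C|a-a'||z| .
\]
In $\cU_b\cap\{\chi\ne1\}$ both layers are $O(\eta^3)$, and so is $\mathcal N$. In $\cU_b\cap\{\chi=1\}$, \eqref{eq:reg} gives $|\overline T^+-\theta_\infty^+|\le C\eta y$. By \eqref{eq:decay},
\[
|\mathcal N|\le C\eta^3+C\eta y\big(e^{-2\gamma y}+M\eta e^{-\gamma y}\big).
\]
If $M\eta y\le1$, then $M\eta^2ye^{-\gamma y}\le\eta e^{-\gamma y}$. Otherwise $ye^{-\gamma y}\le Cy^{-3}\le CM^3\eta^3$, and so $M\eta^2ye^{-\gamma y}\le CM^4\eta^5\le C\eta^3$. This is the reason for the choice $\ell=M^2\eps$.

In $\cU_0$ we have $|\overline T^+-\Theta_\infty^+|\le C\eta^2\tau$, so $|\mathcal N|\le C\eta^3+C\eta^2\tau e^{-\gamma\tau}$. The last term is $O(\eta e^{-\gamma\tau})$ if $\eta\tau\le1$, and $O(\eta^3)$ otherwise. In all cases
\[
|\mathcal N|\le C\big(\eta^3+\eta e^{-\gamma y}+\eta e^{-\gamma\tau}\big).
\]

\textbf{Choice of the constants.} Adding these estimates and using \eqref{eq:mprop}, we find in $\cU$
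\begin{align*}
\cL\psi^+-B(T^+)&\ge(\tfrac12C_1-C)\fm,\\
\cH T^++\av{B(T^+)-\psi^+}&\ge\big(M-C(1+C_1)\big)\big(\eta^3+\eta e^{-\gamma\tau}+\chi\eta\omega\big).
\end{align*}
On $S\cap\cU$ we have $\eta_b=\eta\le\fm$, and the initial layer terms and $\eps\nabla\tilde\Theta^+$ are $O(\eta^3)$. Hence
\[
\cB T^+\ge(1-\sigma)T_b^++(M-C)\eta,\qquad\cR\psi^+\ge\alpha\psi_b^++(\alpha C_1-C)\fm .
\]
On $\{t=0\}\cap\cU$ we have $\eta_0=\eta\le\fm$, and the boundary layer terms are $O(\eta^3)$. Hence
\[
T^+\ge T_0^++(M-C)\eta,\qquad\psi^+\ge\psi_0^++(C_1-C)\fm .
\]
Fix $C_1$, and then $M$, so that all these coefficients are nonnegative. By \eqref{eq:corner} we may also assume that
\begin{equation}\label{eq:above}
T^+>T_{\max}\ \text{ and }\ \psi^+>T_{\max}^4\quad\text{where }c_1\ell\le\varrho\le2c_1\ell .
\end{equation}

\textbf{Comparison.} Let $\kappa_1=1-\kappa(\varrho^2/(c_1\ell)^2)$. This function vanishes outside $\cU$, equals $1$ for $\varrho\ge2c_1\ell$, and satisfies $\partial_n\kappa_1=0$. Apply Lemma \ref{lem:kato} with $\xi=\zeta=1$ to
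\[
u=\kappa_1(T_\eps-T^+),\qquad v=\kappa_1(\psi_\eps-\psi^+),\qquad F=\kappa_1\big(B(T_\eps)-B(T^+)\big).
\]
The initial values of $u$ and $v$ are nonpositive, and so are $\cB u$ and $\cR v$. Where $\varrho>2c_1\ell$ we have $f,g\le0$. Elsewhere $u,v\le0$ by \eqref{eq:above}. The lemma gives $u,v\le0$. Together with \eqref{eq:above}, this shows that $T_\eps\le T^+$ and $\psi_\eps\le\psi^+$ in $\cU$.

A lower barrier $(T^-,\psi^-)$ is obtained in the same way. One takes $T_\star=T_{\min}-3$, keeps the same $\ell$, and replaces $M$ and $C_1$ by $-M$ and $-C_1$ in the perturbations.

\textbf{Conclusion.} Constants may now depend on $M$. The parameters of the perturbed layers differ from the true ones by $O(\eta_b)$ and $O(\eta_0)$, respectively. So the layer corrections differ from the true ones by $O(\eta_be^{-\gamma y}+\eta_0e^{-\gamma\tau})$, which is $O(\eta)$ in $\cU$. Lemma \ref{lem:diff} gives $|\overline T^\pm-\overline T_\sigma|\le C\eps/\varrho$. Thus in $\cU$
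\[
|T^\pm-T^a|\le C\eps/\varrho,\qquad|\psi^\pm-\psi^a|\le C\eps/\varrho+C\fm .
\]
This proves the bounds on $T_\eps-T^a$ and $\psi_\eps-\psi^a$ in $\cU$. Outside $\cU$ they follow from boundedness, since $\eps/\varrho\ge c$ there.

Finally, $v=\psi_\eps-\psi^\sharp$ has zero data and satisfies $|\cL v|\le C\min(1,\eps/\varrho)\le C\eta$. Since $\cL\eta\ge\eta/2$ and $\cR\eta\ge0$, we get $|v|\le C\eta\le C\eps/\varrho$.\qed

\section{Passage to the limit and optimal rates}\label{sec:limit}

\subsection{The limit for integrable data}

\begin{definition}
A weak solution of \eqref{eq:limit} is a function $0\le\overline T\in L^4(Q)$ such that
\begin{equation}\label{eq:weak}
-\int_Q\big(\cE(\overline T)\partial_t\varphi+\Phi(\overline T)\Delta\varphi\big)=\int_\Omega(T_0+\av{\psi_0})\varphi(0)-\int_SK_\sigma\,\partial_n\varphi
\end{equation}
for all $\varphi\in C^2(\overline Q)$ that vanish on $S$ and at $t=t_*$.
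\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
\textbf{Uniqueness.} For two weak solutions, put $u=[\overline T]\in L^4$ and $z=[\Phi(\overline T)]$. Then $|u|\le|z|$ and $[\cE(\overline T)]=3z-2u$. Given $\Xi\in C_c^\infty(Q)$, let $\varphi$ solve $3\partial_t\varphi+\Delta\varphi=\Xi$ and vanish on $S$ and at $t=t_*$. Multiplying by $\partial_t\varphi$ gives $\|\partial_t\varphi\|_2\le\frac13\|\Xi\|_2$. By \eqref{eq:weak}, $\int_Qz\,\Xi=2\int_Qu\,\partial_t\varphi$. Hence $z\in L^2$ and $\|z\|_2\le\frac23\|u\|_2\le\frac23\|z\|_2$, so $z=0$.

\textbf{Smooth data.} Suppose the data are smooth, and strictly positive if $r<1$. By Lemma \ref{lem:smooth}, $K_\sigma$ is Lipschitz in $\sigma$. Lemma \ref{lem:diff} then gives $|\overline T_{\sigma_\eps}-\overline T|\le C|\sigma_\eps-\sigma_*|/\varrho$. With Theorem \ref{thm:point}, this yields
\begin{equation}\label{eq:final}
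|T_\eps-\overline T|+|\psi_\eps-\overline T^4|\le\frac C\varrho\big(\eps+|\sigma_\eps-\sigma_*|+e^{-\gamma y}\big)+Ce^{-\gamma\tau}.
\end{equation}
The assertion follows by bounded convergence.

\textbf{General data.} Truncate the data at the levels $(k,k^4)$. Then approximate the truncations by smooth, strictly positive data obeying the same bounds. Let $D_k$ be the quantity of Lemma \ref{lem:stab} for the given and the approximate data. Since $k^3(T_b-k)_+\le T_b^4\one_{T_b>k}$, we can arrange that $D_k\to0$. Let $(T_\eps^k,\psi_\eps^k)$ and $\overline T^k$ be the corresponding solutions. By Lemma \ref{lem:stab}, uniformly in $\eps$,
\[
\|T_\eps-T_\eps^k\|_4^4+\|\psi_\eps-\psi_\eps^k\|_1\le\|T_\eps^4-(T_\eps^k)^4\|_1+\|\psi_\eps-\psi_\eps^k\|_1\le C(D_k+D_k^{1/4}).
\]
By the previous step, $\overline T^k$ is therefore a Cauchy sequence in $L^4(Q)$. If $\overline T$ is its limit, then $(T_\eps,\psi_\eps)\to(\overline T,\overline T^4)$ in $L^4\times L^1$. By \eqref{eq:Kstab} and H\"older's inequality, the boundary values $K_{\sigma_*}^k$ converge to $K_{\sigma_*}$ in $L^1(S)$. Hence $\overline T$ satisfies \eqref{eq:weak}. Initial data that converge in $L^1$ only add $o(1)$ to $D_k$ as $\eps\to0$.
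\end{proof}

\subsection{The rates and their optimality}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
We have $\|e^{-\gamma y}\|_{L^p(\Omega)}\le C\eps^{1/p}$. For $r\neq1$, $|\sigma_\eps-\sigma_*|$ is comparable to $\eps^{|r-1|}$, and in the other cases it vanishes. So \eqref{eq:rate} follows from \eqref{eq:final}.

If $\psi_b=T_b^4$, the Milne solution is the constant $T_b$ for every $\sigma$. Then $\tilde\theta=\tilde\phi=0$ and $\overline T_\sigma=\overline T$. The function $e^{-\gamma y}/(|\mu|+y+\eps)$ has squared $L^2(\Omega\times\Sp)$ norm $O(\eps|\log\eps|)$, so \eqref{eq:point} gives $s=1$ for $p\le2$. It remains to prove optimality.

\textbf{The exponent $1$.} The first moment of \eqref{eq:psi} gives, in distributions,
\[
\eps^{-1}\av{\beta(\psi_\eps-\overline T^4)}=-\eps\partial_t\av{\beta\psi_\eps}-\nabla\cdot\av{\beta\otimes\beta\,\psi_\eps}\longrightarrow-\tfrac{4\pi}3\nabla\overline T^4 .
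\]
So the error is not $o(\eps)$ unless $\nabla\overline T=0$ for $t>t_0$. The same argument shows that the order $\eps$ in the bound \eqref{eq:point} for $\psi_\eps-\psi^a$ is optimal.

\textbf{The exponent $|r-1|$, when $0<|r-1|<1$.} Take positive constant boundary data with $\psi_b\ne T_b^4$. Differentiating $\Lambda=(1-\sigma)T_b$ in $\sigma$ gives
\[
\partial_K\Lambda\;\partial_\sigma K_\sigma=\theta'(0)+\theta(0)-T_b .
\]
For $\sigma=1$ we have $\theta\equiv\psi_b^{1/4}$, so the right side is not zero. For $\sigma=0$ it equals $\theta'(0)$. If this vanished, $\theta$ would also solve the problem with $\sigma=1$, and uniqueness would give $T_b=\psi_b^{1/4}$. Hence $|K_{\sigma_\eps}-K_{\sigma_*}|\ge c\,\eps^{|r-1|}$.

Now use $\varphi=\vartheta(t)h(x)$ in \eqref{eq:weak}, where $0\le\vartheta\in C_c^\infty(t_0,t_*)$ is not zero and $h$ is as in Lemma \ref{lem:weights}. This shows that $\overline T_{\sigma_\eps}-\overline T$ has norm at least $c\,\eps^{|r-1|}$ in $L^1((t_0,t_*)\times\Omega)$. By Theorem \ref{thm:point}, $T_\eps-\overline T_{\sigma_\eps}$ is $O(\eps)$ in that space.

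\textbf{The exponent $1/p$.} We may now assume that $\eps+|\sigma_\eps-\sigma_*|=o(\eps^{1/p})$. Take positive data with $\psi_b$ independent of time and not isotropic. Then $\tilde\phi\not\equiv0$ for $\sigma=\sigma_*$. By Lipschitz dependence on $\sigma$, $\|\chi\tilde\phi\|_{L^p(\Omega\times\Sp)}\ge c\,\eps^{1/p}$ for $\sigma=\sigma_\eps$ and small $\eps$. For $t>t_0$, the right sides of \eqref{eq:point} are $o(\eps^{1/p})$ in $L^p$, by dominated convergence in $(y,\mu)$. So $\|\psi_\eps-\overline T^4\|_{L^p}\ge c\,\eps^{1/p}$.
\end{proof}

\subsection{The steady problem}

\begin{theorem}\label{thm:steady}
Let $\Omega$ be a smooth bounded domain and $\eps\le\eps_0$. Let $T_b,\psi_b$ be smooth and independent of time. Assume that $\sigma\le\frac12$ or that they are strictly positive. Then \eqref{eq:T}--\eqref{eq:bT} has a unique bounded nonnegative steady solution. It satisfies \eqref{eq:point} with $\varrho=1$. Here the initial layer is omitted, $\Phi(\overline T_\sigma)$ is the harmonic extension of $K_\sigma$, and $\psi^\sharp$ solves the steady transport problem.
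\end{theorem}

\begin{proof}
The monotone iteration of Section \ref{sec:wp} gives existence. For comparison, apply Lemmas \ref{lem:kato} and \ref{lem:weights} to the difference of a steady subsolution and a steady supersolution. This gives $\int_\Omega I\le0$ for every $N\ge N_0$. Letting $N\to\infty$ in \eqref{eq:coerc} shows that $W$, and hence $U$, vanishes where $y<\frac14$. Then \eqref{eq:coerc} gives $U=V=0$. Uniqueness follows.

Now repeat Section \ref{sec:barrier} with $\eta=\eta_b=\eps\le M^{-2}$ and $\cU=\cU_b=\Omega$. The cutoff $\kappa$ and all terms containing $\tau$ are omitted. The interior profiles solve $-\Delta\Phi(\overline T^\pm)=\pm M\eps$ with boundary values $\theta_\infty^\pm$. They are bounded in $C^3(\overline\Omega)$ by the Schauder estimates. Once $M$ is fixed, they are within $C\eps$ of $\overline T_\sigma$ by the maximum principle. The other estimates are unchanged.
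\end{proof}

\appendix
\section{Estimates for the limit equation}

Let $B$ be as in \eqref{eq:B}. In the variable $w=\Phi(\overline T)$, the equations used above read
\begin{equation}\label{eq:w}
c(w)\partial_tw-\Delta w=\lambda\rho^{-3},\qquad w|_{\partial\Omega}=K,\qquad w|_{t=0}=w_0 .
\end{equation}
Here $c=(\cE'/\Phi')\circ\Phi^{-1}$ is $C^{2,1}$ with values in $[1,3]$, and $\rho=\sqrt{\varrho^2+\ell^2}$. We work on $0<t<t_*+1$.

\begin{lemma}\label{lem:reg}
Let $|\lambda|\le\ell\le1$. Suppose that $|\partial_t^j\nabla^kK|\le C_0t^{-j-k/2}$ for $j+k\le4$ and $|\nabla^kw_0|\le C_0d^{-k}$ for $k\le4$, and that $K$ and $w_0$ are continuous up to the corner. Then \eqref{eq:w} has a bounded solution, which attains its data away from the corner and obeys the maximum principle. With $C$ independent of $\ell$ and $\lambda$,
\begin{equation}\label{eq:reg}
\begin{aligned}
|\partial_t^j\nabla^kw|&\le C\varrho^{-2j-k}&&\text{for }2j+k\le3,\\
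\big|(\nabla^2w,\partial_tw)|_t^{t'}\big|&\le C\varrho^{-3}|t'-t|^{1/2}&&\text{for }t\le t'\le t+\varrho^2 .
\end{aligned}
\end{equation}
The same bounds hold for $\overline T$ and $B(\overline T)$.
\end{lemma}

\begin{proof}
Modify $K$ for small times so that it matches $w_0$ at the corner, and solve the resulting problem \cite{LSU,Lie}. For $C_2$ large, the function
\[
h=1-\ell\,(C_2t+d^2+\ell^2)^{-1/2}\in[0,1]
\]
satisfies $c\,\partial_th-\Delta h\ge c'\ell\rho^{-3}$ for all $c\in[1,3]$, with a fixed $c'>0$. Hence $|w|\le C$ by the maximum principle.

At a point where $\varrho=R$, consider the parabolic cylinder of radius $R/4$ and rescale it to unit size. It meets at most one of the lateral boundary and the initial plane, and $\varrho$ is comparable to $R$ in it. The rescaled source and data have bounded derivatives of the orders stated. The function $\cE(\overline T)$ solves a uniformly parabolic equation in divergence form, so the De Giorgi--Nash estimate makes $w$ H\"older continuous up to the boundary \cite[Ch.~III]{LSU}. Two applications of the local Schauder estimates \cite[Ch.~IV]{LSU} then bound $w$ in $C^{3+s,(3+s)/2}$ on a smaller cylinder, for some $s>0$.

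These estimates allow us to remove the modification of $K$. Scaling back gives \eqref{eq:reg}. The last assertion holds because $\Phi^{-1}$ and $B$ are $C^{3,1}$.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $w_1,w_2$ be as in Lemma \ref{lem:reg}, with the same $\ell$, and put $z=w_1-w_2$. Suppose that $|\lambda_1-\lambda_2|\le\varsigma$, and that $|z|\le\varsigma/\varrho$ on the parabolic boundary. Then $|z|\le C\varsigma/\varrho$ in $Q$.
\end{lemma}

\begin{proof}
Put $\bar c=\int_0^1c(w_2+sz)\,ds\in[1,3]$. Then
\[
\partial_t(\bar cz)-\Delta z=f,\qquad|f|\le\varsigma\varrho^{-3},\qquad|\partial_t\bar c|+|\nabla\bar c|^2\le C\varrho^{-2}.
\]
Fix $(t_1,x_1)\in Q$ and let $R=\varrho(t_1,x_1)$. Define $Y(x)=\int_0^{t_1}e^{-t/R^2}|z|\,dt$. Kato's inequality gives $\partial_t(\bar c|z|)-\Delta|z|\le\varsigma\varrho^{-3}$. Integrating in time, we get
\[
(R^{-2}-\Delta)Y\le5\varsigma/d\ \text{ in }\Omega,\qquad Y\le2\varsigma R\ \text{ on }\partial\Omega .
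\]
Let $H(s)=\sqrt{s/(1+s)}$. For a small fixed $s_0$, the function $-\Delta(RH(d/R))$ is at least $1/d$ where $d\le s_0R$, and at least $-C/R$ elsewhere. So $\varsigma R(C+5H(d/R))$ is a supersolution for large $C$, and $Y\le C\varsigma R$.

Let $Q_R$ be the intersection of $Q$ with the backward cylinder of radius $R/4$ at $(t_1,x_1)$. Since $t_1\le R^2$, we have shown that $R^{-5}\int_{Q_R}|z|\le C\varsigma/R$. In $Q_R$ we have $\varrho\ge R/2$. After rescaling to unit size, $z$ therefore solves a uniformly parabolic equation with bounded coefficients. Its source is $O(\varsigma/R)$, and so are its values on the parabolic boundary of $Q$. The local maximum principle up to the boundary \cite[Ch.~VI--VII]{Lie} bounds $|z(t_1,x_1)|$ by a constant times the sum of these three quantities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP} C.~Bardos, F.~Golse and B.~Perthame, \emph{The Rosseland approximation for the radiative transfer equations}, Comm. Pure Appl. Math. 40 (1987), 691--721.

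\bibitem{BSS} C.~Bardos, R.~Santos and R.~Sentis, \emph{Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc. 284 (1984), 617--649.

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. 15 (1979), 53--157.

\bibitem{CS} J.-F.~Clou\"et and R.~Sentis, \emph{Milne problem for non-grey radiative transfer}, Kinet. Relat. Models 2 (2009), 345--362.

\bibitem{DV} E.~Dematt\`e and J.~J.~L.~Vel\'azquez, \emph{On the diffusion approximation of the stationary radiative transfer equation with absorption and emission}, arXiv:2309.11437.

\bibitem{Ev} L.~C.~Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{GHM1} M.~Ghattassi, X.~Huo and N.~Masmoudi, \emph{On the diffusive limits of radiative heat transfer system I: well-prepared initial and boundary conditions}, SIAM J. Math. Anal. 54 (2022), 5335--5387; arXiv:2007.13209.

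\bibitem{GHM2} M.~Ghattassi, X.~Huo and N.~Masmoudi, \emph{Stability of the nonlinear Milne problem for radiative heat transfer system}, Arch. Ration. Mech. Anal. (2023); arXiv:2207.10769.

\bibitem{GHM3} M.~Ghattassi, X.~Huo and N.~Masmoudi, \emph{Diffusive limits of the steady state radiative heat transfer system: boundary layers}, J. Math. Pures Appl. (2023); arXiv:2210.16681.

\bibitem{GHM4} M.~Ghattassi, X.~Huo and N.~Masmoudi, \emph{Diffusive limits of the steady state radiative heat transfer system: curvature effects}, Nonlinearity 38 (2025); arXiv:2305.17661.

\bibitem{GW} Y.~Guo and L.~Wu, \emph{$L^2$ diffusive expansion for neutron transport equation}, arXiv:2301.11996.

\bibitem{Kel} C.~T.~Kelley, \emph{Existence and uniqueness of solutions of nonlinear systems of conductive-radiative heat transfer equations}, Transport Theory Statist. Phys. 25 (1996), 249--260.

\bibitem{KS} A.~Klar and C.~Schmeiser, \emph{Numerical passage from radiative heat transfer to nonlinear diffusion models}, Math. Models Methods Appl. Sci. 11 (2001), 749--767.

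\bibitem{KSi} A.~Klar and N.~Siedow, \emph{Boundary layers and domain decomposition for radiative heat transfer and diffusion equations: applications to glass manufacturing process}, European J. Appl. Math. 9 (1998), 351--372.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Lai} M.~T.~Laitinen, \emph{Asymptotic analysis of conductive-radiative heat transfer}, Asymptot. Anal. 29 (2002), 323--342.

\bibitem{Li} L.~Li, \emph{Equilibrium-diffusion limit of the radiation model}, arXiv:2504.18094.

\bibitem{Lie} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Me} B.~Mercier, \emph{Application of accretive operators theory to the radiative transfer equations}, SIAM J. Math. Anal. 18 (1987), 393--408.

\bibitem{Ou} Z.~Ouyang, \emph{Diffusive limit of the unsteady neutron transport equation in bounded domains}, arXiv:2303.15424.

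\bibitem{OW} Z.~Ouyang and L.~Wu, \emph{Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains}, arXiv:2609.00698.

\bibitem{WG} L.~Wu and Y.~Guo, \emph{Geometric correction for diffusive expansion of steady neutron transport equation}, Comm. Math. Phys. 336 (2015), 1473--1553.

\end{thebibliography}

\end{document}
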